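\documentclass{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hypo}{Assumption}
\newtheorem{expl}{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rs}{\rho_{\mathrm{s}}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp rates of convergence to equilibrium for the Becker--D\"oring equations at the critical density}
\author{Claude}
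\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the Becker--D\"oring equations converge strongly to equilibrium when their density does not exceed a critical value. Rates of convergence, and bounds on moments which are uniform in time, have so far been obtained only strictly below this value. We settle both questions at the critical density, for the usual class of sublinear coefficients. Moments are propagated uniformly in time and in the density. For every initial condition of critical mass, we bound the distance to equilibrium from above and from below in terms of the initial tail. For diffusion-limited kinetics, all solutions with rapidly decaying initial conditions relax according to the same law, a stretched exponential whose exponent and constant we compute. The proof starts from a one-sided bound on the time integral of the supersaturation. This bound makes it possible to remove the nonlinear drift by a change of variable along characteristics, and to compare the dynamics of large clusters with a Fokker--Planck dynamics for all times.
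\end{abstract}

\section{Introduction}

A vapour, a solid solution or a population of vacancies in a metal can hold only a limited quantity of matter in the form of small clusters. Beyond this saturation point a new phase appears. The standard kinetic description of the transition is the Becker--D\"oring (BD) model~\cite{BD35,BCP86}, in which clusters gain or lose one particle at a time. This work concerns the speed at which a system placed exactly at the saturation point reaches equilibrium.

Denote by $c_n$ the concentration of clusters made of $n$ particles. The equations are
\begin{equation}
\label{eq:BD}
\frac{dc_n}{dt} = J_{n-1}-J_n \quad (n\ge 2), \qquad \frac{dc_1}{dt} = -J_1-\sum_{n\ge1}J_n, \qquad J_n = a_nc_1c_n-b_{n+1}c_{n+1},
\end{equation}
with absorption coefficients $a_n$ and emission coefficients $b_n$. They conserve the density, or mass, $\rho=\sum_n nc_n$. In suitable units, typical coefficients are $a_n=n^\alpha$ and $b_n=a_n(1+qn^{-\gamma})$, where $q$ measures the surface tension. Diffusion-limited growth in three dimensions corresponds to $\alpha=\gamma=1/3$. Equilibria exist only for densities up to a critical value $\rs<+\infty$, and we denote by $Q$ the equilibrium of density~$\rs$.

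The qualitative theory is due to Ball, Carr and Penrose~\cite{BCP86}, with extensions to arbitrary initial conditions in~\cite{BC88,Slemrod89}; see the review~\cite{HY17}, and~\cite{Scholten26} for recent work on two-component systems. Solutions converge strongly to equilibrium when $\rho\le\rs$. When $\rho>\rs$ the excess mass escapes to large sizes, a regime studied for instance in~\cite{Penrose89,Penrose97,Velazquez98,Niethammer03}. The first rate of convergence, of order $\exp(-\kappa t^{1/3})$ for exponentially decaying data, was obtained by Jabin and Niethammer~\cite{JN03}. Ca\~nizo and Lods~\cite{CL13} improved it to an exponential rate. Data with algebraic moments were treated by Murray and Pego~\cite{MP16,MP17} and by Ca\~nizo, Einav and Lods~\cite{CEL17}, who also proved that moments remain bounded uniformly in time~\cite{CEL19}. A continuous analogue of the model is studied in~\cite{CS19}. All these rates and bounds require $\rho<\rs$. For $\rho=\rs$ we know of no rate of convergence for~\eqref{eq:BD}, and of no uniform bound on a moment of order larger than one, even when the initial condition consists of monomers only.

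We answer both questions for $0\le\alpha<1$ and $0<\gamma<1$. For $\alpha=\gamma=1/3$ and $\rho=\rs$, and with $\|c\|=\sum_n n|c_n|$, the results are as follows.
\begin{itemize}
\item Every algebraic moment which is initially finite is bounded uniformly in time (Theorem~\ref{thm:moments}).
\item If the initial mass beyond size $x$ is of order $x^{-p}$, then $\|c(t)-Q\|$ is of order $t^{-p}$ for $p\ge1/3$. It is of order $t^{-3p/(2+3p)}$ for $p<1/3$, where the nonlinearity sets the rate. An estimate of this kind holds for every initial condition (Theorem~\ref{thm:general}).
\item If the initial condition has compact support, then $\|c(t)-Q\|\sim2\Delta(t)$, where the function $\Delta$ does not depend on the initial condition and $\log\Delta(t)\sim-3\,(q^5t^2/80)^{1/3}$ (Theorem~\ref{thm:universal}).
\end{itemize}

The difficulty is that a cluster of size $n$ grows at the mean speed $n^\alpha(c_1-1-qn^{-\gamma})$. Below the critical density, $c_1-1$ ends up negative and bounded away from zero, so that all large clusters shrink. At the critical density, $c_1-1$ tends to zero at an unknown speed, and any positive value makes the largest clusters grow. In fact we prove that $c_1(t)>1$ for all large $t$ when the initial condition has compact support. What replaces the sign condition is the estimate
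\[
\sup_{0\le s\le t}\int_s^t\big(c_1(r)-1\big)\,dr<+\infty .
\]
To exploit it we follow the approach by which Stoltz and Terrier~\cite{ST18} justified the Fokker--Planck approximation of BD. They separate the monomers from the linear dynamics of the other clusters, remove the advection by a change of variable along characteristics, and control Taylor expansions on the mesh of size one through the decay of derivatives at large sizes. Their results concern finite times and a positive drift, and we use the method rather than the statements. We remove only the part $n^\alpha(c_1-1)$ of the advection. By the estimate above this costs a bounded displacement along characteristics, which is why the comparison with a Fokker--Planck operator holds for all times.

Section~\ref{sec:BD} contains the framework, the splitting of the dynamics and the bound on the supersaturation. Section~\ref{sec:rates} begins with a heuristic derivation of the rates, continues with the change of variable and the resulting decay estimates, and ends with the convergence theorems. The longer proofs are in Appendices~\ref{app:super}, \ref{app:decay} and~\ref{app:rates}.

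\section{Results on the Becker--D\"oring equations up to the critical density}
\label{sec:BD}

\subsection{Assumptions and known results}

\begin{hypo}
\label{hypo}
The coefficients $a_n,b_n$ are positive, and there exist $0\le\alpha<1$, $0<\gamma<1$ and $q>0$ such that, as $n\to+\infty$,
\[
a_n\sim n^\alpha,\qquad \beta_n:=\frac{b_{n+1}}{a_n}-1\sim qn^{-\gamma}.
\]
\end{hypo}

This assumption is in force throughout. A prefactor in $a_n$, or a limit of $b_{n+1}/a_n$ other than $1$, can be removed by changing the units of time and concentration.

\begin{expl}
Assumption~\ref{hypo} holds for $a_n=n^\alpha$ together with $b_n=a_n(1+qn^{-\gamma})$ or $b_n=a_n\exp(qn^{-\gamma})$. The models of defect clustering in~\cite{ST18} correspond to $\alpha=\gamma\in\{1/3,1/2\}$. Reaction-limited growth in three dimensions corresponds to $\alpha=2/3$ and $\gamma=1/3$.
\end{expl}

The critical equilibrium is given by $Q_1=1$ and $Q_{n+1}=Q_n/(1+\beta_n)$. We set
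\[
\rs=\sum_{n\ge1}nQ_n,\qquad \chi=\sum_{n\ge1}n^2Q_n,\qquad w_n=a_nQ_n=b_{n+1}Q_{n+1},\qquad \psi_n=\sum_{k=1}^{n-1}\frac{w_1}{w_k}.
\]
Since $(1+1/n)^p=1+o(\beta_n)$ for any $p\in\mathbb{R}$, a comparison of increments gives
\begin{equation}
\label{eq:Q}
\log Q_n\sim-\frac{q\,n^{1-\gamma}}{1-\gamma},\qquad \sum_{k\ge n}k^pQ_k\sim\frac{n^{p+\gamma}Q_n}{q},\qquad \psi_n\sim\frac{w_1n^{\gamma-\alpha}}{qQ_n}.
\end{equation}
The following exponents appear repeatedly:
\[
\nu=1+\gamma-\alpha,\qquad \sigma=2\gamma-\alpha,\qquad \mu=\min(\nu,1-\gamma),\qquad \theta=\frac{\mu}{\nu}.
\]
Note that $\nu-\sigma=1-\gamma$, so that $\theta<1$ exactly when $\alpha<2\gamma$. The letters $C$ and $\kappa$ denote positive constants, respectively large and small, which may change from line to line. We write $f\asymp g$ when $\kappa g\le f\le Cg$ for large values of the argument, and $\nabla\varphi_n=\varphi_{n+1}-\varphi_n$.

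Solutions are non-negative and understood in the sense of~\cite{BCP86}. Our results apply to any solution, so that uniqueness is not needed. Let $H(c)=\sum_n[c_n\log(c_n/Q_n)-c_n+Q_n]\ge0$.

\begin{thm}[see~\cite{BCP86,BC88,Slemrod89}]
\label{thm:known}
Let $c^0\ge0$ have mass $\rho=\|c^0\|\in(0,+\infty)$. Then~\eqref{eq:BD} has a global solution with initial condition $c^0$. The components of any such solution are continuously differentiable and positive for $t>0$. Moreover $\|c(t)\|=\rho$ and
\begin{equation}
\label{eq:entropy}
H(c(t))+\int_0^t\sum_{n\ge1}J_n\log\frac{a_nc_1c_n}{b_{n+1}c_{n+1}}\,ds\le H(c^0).
\end{equation}
If $\rho=\rs$, then $\|c(t)-Q\|\to0$ as $t\to+\infty$.
\end{thm}

\subsection{Splitting of the dynamics and control of the supersaturation}

Fix a solution with $\rho\le\rs$, and denote by $u=c_1-1$ the supersaturation. When $c_1$ is regarded as a given function, the equations for $n\ge2$ are linear. They are the forward equations, with a source $a_1c_1^2$ of dimers, of the birth and death process $X$ with generator
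\[
\cL_t\varphi_n=a_nc_1(t)(\varphi_{n+1}-\varphi_n)+b_n(\varphi_{n-1}-\varphi_n),\qquad n\ge2,
\]
killed when it reaches size $1$. This process does not explode, since its rates are $O(n)$. We write $\Prob^{s,n}$ and $\E^{s,n}$ when $X_s=n$, with the convention that a function of $X_t$ vanishes once the process has been killed. Testing the equations against bounded solutions of the backward equation gives $c_k=c_k^\old+c_k^\new$ for $k\ge2$, where
\begin{equation}
\label{eq:split}
c_k^\old(t)=\sum_{n\ge2}c_n^0\,\Prob^{0,n}(X_t=k),\qquad c_k^\new(t)=\int_0^ta_1c_1(s)^2\,\Prob^{s,2}(X_t=k)\,ds .
\end{equation}
We denote by $m(t)=\sum_{k\ge2}kc_k^\old(t)$ the mass of the initial clusters which have not yet evaporated.

The \emph{frozen} process is the one obtained for $c=Q$, that is $c_1\equiv1$. Its generator is denoted by $\cL$, its semigroup by $P_t$ and its transition probabilities by $p_t(n,k)$, with $p_t(1,\cdot)=0$. It is reversible with respect to $Q$. Its survival probability and mean size are
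\[
S_n(t)=\sum_{k\ge2}p_t(n,k),\qquad h_n(t)=\sum_{k\ge2}k\,p_t(n,k).
\]
By reversibility, $c^\lin_n(t)=Q_n(1-S_n(t))$ is the solution of the linear equations with $c_1\equiv1$ and no other cluster at time zero. Its mass deficit
\begin{equation}
\label{eq:Delta}
\Delta(t)=\rs-\|c^\lin(t)\|=\sum_{n\ge2}nQ_nS_n(t)=\sum_{n\ge2}Q_nh_n(t)
\end{equation}
depends only on the coefficients.

The next result, proved in Appendix~\ref{app:super}, is the only information on the nonlinearity needed to bound moments.

\begin{prop}
\label{prop:super}
There is a constant $\omega_*$, depending only on the coefficients, such that any solution with $\rho\le\rs$ satisfies
\[
\forall\,0\le s\le t,\qquad \int_s^tu(r)\,dr\le\omega_* .
\]
\end{prop}

\section{Relaxation at the critical density}
\label{sec:rates}

\subsection{Heuristic derivation of the rates}
\label{sec:heuristic}

The computations of this subsection are formal, and the proofs do not rely on them. For smooth coefficients, large sizes and small $u$, a second order Taylor expansion replaces $\cL_t$ by the generator of a Fokker--Planck dynamics,
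\begin{equation}
\label{eq:FP}
x^\alpha\big(u(t)-qx^{-\gamma}\big)\partial_x+x^\alpha\partial_x^2 .
\end{equation}
Small clusters are close to the local equilibrium $Q_nc_1^n$, which carries the mass $\rs+\chi u$ to first order. Large clusters carry an excess $m$ and a deficit $\Delta$. Conservation of mass therefore suggests $\chi u\simeq\Delta-m$.

Suppose first that $m$ dominates. For $u=0$, the characteristics of~\eqref{eq:FP} show that the clusters which evaporate before time $t$ are those of initial size less than
\[
L(t)=(\nu qt)^{1/\nu}.
\]
The surviving clusters make $u$ negative, and this speeds up the evaporation. The relevant size is then $\ell(t)$, defined by
\begin{equation}
\label{eq:ell}
\int_1^{\ell(t)}\frac{dx}{x^\alpha\big(qx^{-\gamma}+T(x)\big)}=t,\qquad T(x)=\sum_{n>x}nc_n^0 ,
\end{equation}
and one expects $m(t)\approx T(\ell(t))$.

Suppose next that $\Delta$ dominates and that $\sigma>0$. The diffusion term now matters, since a cluster survives by making an excursion against the drift. Staying near size $M$ costs $E_M=q^2M^{-\sigma}/4$ per unit time. The WKB solutions of $\cL\varphi=-E_M\varphi$ have logarithmic derivatives $\frac q2x^{-\gamma}\big(1\pm\sqrt{1-(x/M)^\sigma}\big)$. The additional cost of the round trip to $M$ is the integral of their difference, namely $qBM^{1-\gamma}$ with
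\[
B=\int_0^1y^{-\gamma}\sqrt{1-y^\sigma}\,dy .
\]
One therefore expects $-\log\Delta(t)$ to behave like
\begin{equation}
\label{eq:kappa}
\min_{M>0}\big\{E_Mt+qBM^{1-\gamma}\big\}=\kappa_*t^\theta,\qquad \kappa_*=\nu\left(\frac{q^2}{4(1-\gamma)}\right)^{\theta}\left(\frac{qB}{\sigma}\right)^{1-\theta}.
\end{equation}

\subsection{A change of variable and decay estimates}
\label{sec:decay}

In this subsection $\rho\le\rs$, and no constant depends on the solution. In the variable
\[
G_n=\sum_{k=1}^{n-1}\frac1{a_k}\sim\frac{n^{1-\alpha}}{1-\alpha}
\]
the supersaturation acts as a translation, because
\begin{equation}
\label{eq:LG}
\cL_tG_n=u(t)-\beta_{n-1}.
\end{equation}
We compensate for this translation by means of the Skorokhod reflection
\[
\omega(t)=\max_{0\le s\le t}\int_s^tu(r)\,dr .
\]
This function is Lipschitz continuous, with $|\omega'|\le|u|\le\rs$ and $\omega'\ge u$ almost everywhere. By Proposition~\ref{prop:super}, $0\le\omega\le\omega_*$. Let
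\[
\mathcal{T}(y)=\frac{[(1-\alpha)y]^{\nu/(1-\alpha)}}{\nu q},\qquad y_n(t)=G_n+1+\omega_*-\omega(t),\qquad \tau_n(t)=\mathcal{T}(y_n(t)).
\]
The quantity $\tau_n$ is the evaporation time along the shifted characteristics. In this variable, the dynamics is dominated by a Fokker--Planck operator which no longer involves $u$.

\begin{lemm}
\label{lemm:Taylor}
Uniformly in $t$, one has $\tau_n(t)\sim n^\nu/(\nu q)$ and $0<\tau_{n+1}-\tau_n\le Cn^{\gamma-\alpha}$. Moreover there is a sequence $\varepsilon_n\to0$ such that, for any smooth function $F(t,\tau)$ which is non-decreasing in $\tau>0$, any $n\ge2$ and almost every $t$,
\begin{equation}
\label{eq:Taylor}
\Big(\frac{d}{dt}+\cL_t\Big)F(t,\tau_n(t))\le\big[\partial_tF-(1-\varepsilon_n)\partial_\tau F\big](t,\tau_n(t))+Cn^\sigma\sup_{[\tau_{n-1},\tau_{n+1}]}|\partial_\tau^2F(t,\cdot)| .
\end{equation}
\end{lemm}

\begin{proof}
Since $1\le y_n-G_n\le1+\omega_*$, we have $\mathcal{T}\sim n^\nu/(\nu q)$, $\mathcal{T}'\sim n^\gamma/q$ and $\mathcal{T}''=O(n^{\gamma+\alpha-1})$ on $[y_{n-1},y_{n+1}]$. The jumps of $y_n$ are $O(n^{-\alpha})$, which gives the first two assertions. The jump rates are $O(n^\alpha)$, so that~\eqref{eq:LG} and Taylor's formula give
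\[
\Big(\frac{d}{dt}+\cL_t\Big)\tau_n=(u-\omega'-\beta_{n-1})\mathcal{T}'(y_n)+O(n^{\gamma-1})\le-1+\varepsilon_n .
\]
A second expansion, of $F$ in the variable $\tau$, yields~\eqref{eq:Taylor} because $n^\alpha n^{2(\gamma-\alpha)}=n^\sigma$.
\end{proof}

The remainder in~\eqref{eq:Taylor} is absorbed by the drift as soon as $\partial_\tau^2F/\partial_\tau F$ decays fast enough. This leads to the following two results, proved in Appendix~\ref{app:decay}. The first applies in particular to the frozen process.

\begin{prop}
\label{prop:decay}
Let $k\ge1$, $0<\eta<1-\gamma$, $0<\lambda'<\lambda$ and $\Lambda>1$. There exist $C,\kappa>0$ such that, for all $n\ge2$ and $0\le s\le t$:
\begin{enumerate}[(a)]
\item $\E^{s,n}X_t^k\le Cn^k$ and $\E^{s,n}\exp(\lambda'X_t^\eta)\le C\exp(\lambda n^\eta)$;
\item $\E^{s,n}\exp(\kappa X_t^\mu)\le C\exp\big(\lambda n^\mu-\kappa(t-s)^\theta\big)$;
\item $\E^{s,n}X_t\le C\exp\big(-\kappa(t-s)^\theta\big)$ if $n\le L(t-s)/\Lambda$;
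\item $\E^{s,n}\exp(\lambda'X_t^\mu)\le C\exp\big(\lambda n^\mu+C(t-s)\big)$ if $\alpha<2\gamma$.
\end{enumerate}
\end{prop}

\begin{thm}
\label{thm:moments}
Let $k\ge1$, $0<\eta<1-\gamma$ and $0<\lambda'<\lambda$. There is a constant $C$, depending only on these parameters and on the coefficients, such that any solution with $\rho\le\rs$ satisfies, for all $t\ge0$,
\[
\sum_{n\ge1}n^kc_n(t)\le C\Big(1+\sum_{n\ge1}n^kc_n^0\Big),\qquad \sum_{n\ge1}\e^{\lambda'n^\eta}c_n(t)\le C\Big(1+\sum_{n\ge1}\e^{\lambda n^\eta}c_n^0\Big).
\]
\end{thm}

The condition $\rho\le\rs$ is necessary, since mass escapes to infinity otherwise. The second bound fails for $\rho=\rs$, $\eta=1-\gamma$ and large $\lambda'$, since the corresponding moment of $Q$ is infinite.

\subsection{Rates of convergence}

\subsubsection{Arbitrary initial conditions}

Recall the definition~\eqref{eq:ell} of $T$ and $\ell$.

\begin{thm}
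\label{thm:general}
Let $c$ be any solution with $\rho=\rs$. There exist $\Lambda>1$ and $C,\kappa>0$ such that, for all large $t$,
\begin{equation}
\label{eq:general}
\kappa\,T\big(\Lambda\ell(t)\big)-C\e^{-\kappa t^\theta}\le\|c(t)-Q\|\le C\,T\big(\ell(t)/\Lambda\big)+C\e^{-\kappa t^\theta}.
\end{equation}
If $T(x)=o(x^{-\gamma})$, then $\ell(t)\sim L(t)$ and~\eqref{eq:general} holds for every $\Lambda>1$, with $C$ and $\kappa$ depending on $\Lambda$.
\end{thm}

\begin{coro}
\label{coro}
Let $\rho=\rs$.
\begin{enumerate}[(i)]
\item If $T(x)=O(x^{-p})$ for some $p>0$, in particular if $\sum_nn^{1+p}c_n^0<+\infty$, then
\[
\|c(t)-Q\|=O\big(t^{-p/(1-\alpha+\min(p,\gamma))}\big).
\]
If $T(x)\asymp x^{-p}$, a lower bound of the same order holds.
\item If $\log T(x)\sim-\lambda x^\eta$ with $\lambda>0$ and $0<\eta<\mu$, then $\log\|c(t)-Q\|\sim-\lambda(\nu qt)^{\eta/\nu}$.
\item If $T(x)=O(\e^{-\lambda x^\mu})$ for some $\lambda>0$, then $\|c(t)-Q\|\le C\e^{-\kappa t^\theta}$. The convergence is thus exponential when $\alpha\ge2\gamma$.
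\end{enumerate}
\end{coro}

The threshold $\alpha=2\gamma$ already appears in the study by Ca\~nizo and Lods~\cite{CL13} of the spectral gap of the linearized operator near the critical density.

\subsubsection{Rapidly decaying initial conditions}

When $\alpha<2\gamma$, a solution which starts with a lighter tail than $Q$ forgets its initial condition at leading order, prefactor included.

\begin{thm}
\label{thm:universal}
Suppose that $\alpha<2\gamma$. Then $\log\Delta(t)\sim-\kappa_*t^\theta$, with $\kappa_*$ given by~\eqref{eq:kappa}. Let $c$ be a solution with $\rho=\rs$ and $c_n^0=O(Q_n^{1+\varepsilon})$ for some $\varepsilon>0$. Then, as $t\to+\infty$,
\begin{equation}
\label{eq:profile}
\sum_{n\ge1}n\Big|c_n(t)-c_n^\lin(t)-\frac{\Delta(t)}{\chi}\,nQ_n\Big|=o(\Delta(t)),
\end{equation}
and
\[
c_1(t)-1\sim\frac{\Delta(t)}{\chi},\qquad \|c(t)-Q\|\sim2\Delta(t).
\]
\end{thm}

The stationary solution $c=Q$ shows that one cannot take $\varepsilon=0$.

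\begin{expl}
For $\alpha=\gamma=1/3$ one finds $\theta=2/3$, $B=4/5$ and $\kappa_*=3(q^5/80)^{1/3}\approx0.70\,q^{5/3}$. Without the diffusion term in~\eqref{eq:FP}, one would estimate $\Delta(t)$ by $\sum_{n>L(t)}nQ_n$ and obtain the incorrect constant $1.5\,q^{5/3}$. For $\alpha=\gamma=1/2$ one finds $\theta=1/2$ and $\kappa_*=(4q^3/3)^{1/2}$.
\end{expl}

\begin{rmk}
Unlike those of Theorem~\ref{thm:moments}, the constants in Theorem~\ref{thm:general} depend on the solution, because the proof uses the qualitative convergence in Theorem~\ref{thm:known}. We do not compute the lower order terms of $\log\Delta$.
\end{rmk}

\appendix

\section{Proof of Proposition~\ref{prop:super}}
\label{app:super}

We bound $u$ from above by the derivative of a bounded functional, up to a multiple of the entropy dissipation. All constants depend only on the coefficients. Let
\[
f_n=\sqrt{c_n/Q_n},\qquad d_n=f_1f_n-f_{n+1},\qquad D=\sum_{n\ge1}w_nd_n^2,
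\]
so that $J_n=w_n(f_1^2f_n^2-f_{n+1}^2)$. The quantity $D$ is the usual square root form of the dissipation, see for instance~\cite{CEL17}. Since $c_n^0\le\rs$ and $|\log Q_n|\le Cn$, we have $H(c^0)\le C$. The inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ and~\eqref{eq:entropy} then give $\int_0^\infty D\,dt\le C$. By the Cauchy--Schwarz inequality, for any $p\ge0$,
\begin{equation}
\label{eq:CS}
\sum_{n\ge1}n^pQ_nf_n\le C_p,\qquad \sum_{n\ge1}n^pQ_n|d_n|\le C_p\sqrt D .
\end{equation}

\paragraph{Step 1: A bounded functional.}
Let $R_n=\sum_{k>n}kQ_k$, and define $\varphi_1=0$ and $\nabla\varphi_n=R_n/w_n$. By~\eqref{eq:Q}, the sequences $R_n/Q_n$, $Q_n^{-1}\sum_{k>n}R_k$ and $\varphi_n$ grow at most polynomially. Hence $\Psi=\sum_{n\ge2}\varphi_nQ_nf_n$ satisfies $0\le\Psi\le C$. For $n\ge2$,
\[
J_{n-1}=w_{n-1}d_{n-1}(2f_n+d_{n-1})\ge2f_nw_{n-1}d_{n-1},\qquad J_n=w_nd_n(2f_1f_n-d_n)\le2f_1f_nw_nd_n .
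\]
Therefore $Q_nf_n'=(J_{n-1}-J_n)/(2f_n)\ge w_{n-1}d_{n-1}-f_1w_nd_n$ for $t>0$. We integrate in time, multiply by $\varphi_n\ge0$ and sum. The series converge absolutely by~\eqref{eq:CS}, and we obtain
\begin{equation}
\label{eq:Psi}
\Psi(t)-\Psi(s)\ge\int_s^t\Theta\,dr,\qquad \Theta=\sum_{n\ge1}R_nd_n-(f_1-1)\sum_{n\ge1}\varphi_nw_nd_n .
\end{equation}
Since $f_1^2\le\rs$, there is $C_1$ such that $|\Theta|\le C_1\sqrt D$.

\paragraph{Step 2: The mass constraint.}
We have $f_n-1\le(f_n^2-1)/2$ and $\nabla f_n=(f_1-1)f_n-d_n$. The condition $\rho\le\rs$ and a summation by parts give
\begin{equation}
\label{eq:mass}
0\ge\sum_{n\ge1}nQ_n(f_n-1)=(f_1-1)\Gamma-\sum_{n\ge1}R_nd_n,\qquad \Gamma=\rs+\sum_{n\ge1}R_nf_n\ge\rs .
\end{equation}
In particular $u=(f_1-1)(f_1+1)\le C\sqrt D$.

\paragraph{Step 3: Conclusion.}
We claim that
\begin{equation}
\label{eq:pointwise}
\frac\chi2\,u\le\Theta+CD .
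\end{equation}
This is clear when $\chi u/2\le-C_1\sqrt D$. Otherwise, Step~2 gives $|f_1-1|\le|u|\le C\sqrt D$. Since $\chi=\rs+\sum_nR_n$, another summation by parts and~\eqref{eq:CS} then yield
\[
\Gamma-\chi=(f_1-1)\sum_{n\ge1}R_n+\sum_{n\ge1}\Big(\sum_{k>n}R_k\Big)\big[(f_1-1)f_n-d_n\big]=O(\sqrt D).
\]
Thus $\chi u/2=(f_1-1)\Gamma+O(D)$, while $\sum_nR_nd_n=\Theta+O(D)$, and~\eqref{eq:pointwise} follows from~\eqref{eq:mass}. Integrating~\eqref{eq:pointwise} over $[s,t]$ and using~\eqref{eq:Psi} proves the proposition.\qed

\section{Proofs of the results of Section~\ref{sec:decay}}
\label{app:decay}

\subsection{Proof of Proposition~\ref{prop:decay}}

We call supersolution a non-negative family $W_n(t)$, locally Lipschitz in $t$, such that $(d/dt+\cL_t)W_n\le0$ for $n\ge2$ and almost every $t$. By Dynkin's formula and Fatou's lemma, it satisfies $\E^{s,n}W_{X_t}(t)\le W_n(s)$. The supersolutions used for (b) and (c) are of the type familiar in subgeometric ergodicity~\cite{DFG09}.

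Small sizes are handled by a corrector. Given $N\ge2$, define $\zeta_1=0$, $\nabla\zeta_n=0$ for $n\ge N$, and $b_n\nabla\zeta_{n-1}=1+\rs a_n\nabla\zeta_n$ for $2\le n\le N$. Then $\zeta$ is bounded and non-decreasing, $\zeta_2>0$, and
\[
\cL_t\zeta_n\le-1\quad(2\le n\le N),\qquad \cL_t\zeta_n=0\quad(n>N).
\]

\paragraph{Proof of (a).}
For $F=\tau^{k/\nu}$, the last term of~\eqref{eq:Taylor} is at most $Cn^{\sigma-\nu}\partial_\tau F=Cn^{\gamma-1}\partial_\tau F$. For $F=\exp(\tilde\lambda(\nu q\tau)^{\eta/\nu})$ with $\lambda'<\tilde\lambda<\lambda$, the exponent varies by $O(n^{\eta-1})$ on $[\tau_{n-1},\tau_{n+1}]$, so that this term is at most $Cn^{\eta+\gamma-1}\partial_\tau F$. In both cases the right-hand side of~\eqref{eq:Taylor} is non-positive for $n>N$, if $N$ is large enough, and it is bounded for $n\le N$. Hence $F(\tau_n(t))+C\zeta_n$ is a supersolution. We conclude since $\nu q\tau_n\sim n^\nu$.

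\paragraph{Proof of (b) and (c).}
Fix $\varepsilon\in(0,1/2)$ and consider, for $0<\delta\le1$,
\[
F(t,\tau)=\exp\Big(\delta\big[\tau+(1-\varepsilon)(t-s)\big]^\theta\Big).
\]
Then $\partial_tF=(1-\varepsilon)\partial_\tau F$. Since $\theta\le1$, the last term of~\eqref{eq:Taylor} is at most
\[
Cn^\sigma\big(\delta n^{\mu-\nu}+n^{-\nu}\big)\partial_\tau F\le C\big(\delta+n^{\gamma-1}\big)\partial_\tau F ,
\]
with $C$ independent of $\delta$. We can thus fix $N$ such that the right-hand side of~\eqref{eq:Taylor} is non-positive for $n>N$ and all small $\delta$. For $n\le N$, the time derivative and the jumps of $\log F(t,\tau_n(t))$ are $O(\delta)$, so that $(d/dt+\cL_t)(\zeta F)\le(-1+C_N\delta)F$. Therefore $\zeta_nF(t,\tau_n(t))$ is a supersolution for all small $\delta$, and
\begin{equation}
\label{eq:supersol}
\E^{s,n}\exp\Big(\delta\big[\tau_{X_t}(t)+(1-\varepsilon)(t-s)\big]^\theta\Big)\le C\exp\big(\delta\tau_n(s)^\theta\big).
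\end{equation}
This gives (b), because $(x+y)^\theta\ge(x^\theta+y^\theta)/2$ and $\tau_n^\theta\asymp n^\mu$.

For (c), we may assume by (a) that $t-s$ is large. Choose $\varepsilon$ with $\Lambda^{-\nu}<1-2\varepsilon$. Then $\tau_n(s)\le(1-2\varepsilon)(t-s)$, and~\eqref{eq:supersol} bounds the probability of survival by $C\exp(-\kappa(t-s)^\theta)$. The conclusion follows from (a) with $k=2$ and the Cauchy--Schwarz inequality.

\paragraph{Proof of (d).}
Here $\nu-\mu=\sigma>0$. For $F=\exp(\tilde\lambda(\nu q\tau)^\theta)$ with $\lambda'<\tilde\lambda<\lambda$, we have $\partial_\tau F\le CF$, and the last term of~\eqref{eq:Taylor} is at most $Cn^{\sigma+2(\mu-\nu)}F\le CF$. Hence $\e^{-Ct}F(\tau_n(t))$ is a supersolution.\qed

\subsection{Proof of Theorem~\ref{thm:moments}}

Let $\varphi(n)=n^k$ or $\varphi(n)=\exp(\lambda'n^\eta)$, and use~\eqref{eq:split}. The contribution of $c^\old$ is bounded by Proposition~\ref{prop:decay}(a). By the same estimate, $\E^{s,2}\varphi(X_t)^2\le C$. By (b), the probability of survival under $\Prob^{s,2}$ is at most $C\exp(-\kappa(t-s)^\theta)$. The Cauchy--Schwarz inequality gives a bound of the same form for $\E^{s,2}\varphi(X_t)$. Since $c_1\le\rs$, the contribution of $c^\new$ is at most $C$.\qed

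\section{Proofs of the rates of convergence}
\label{app:rates}

From now on $\rho=\rs$, and constants may depend on the solution. We derive a Volterra equation for $u$ in Section~\ref{app:Volterra}, and prove Theorem~\ref{thm:general} in Section~\ref{app:general}. Section~\ref{app:frozen} is devoted to the frozen process, and Section~\ref{app:universal} to Theorem~\ref{thm:universal}.

Let $U(t)=\int_0^tm(s)\,ds$. The Markov property and Proposition~\ref{prop:decay}(a) give
\begin{equation}
\label{eq:monotone}
m(t)\le Cm(s)\quad(0\le s\le t),\qquad\text{hence}\qquad U(2t)\le CU(t).
\end{equation}
By Proposition~\ref{prop:decay}(a) and (c), for every $\Lambda>1$,
\begin{equation}
\label{eq:m-linear}
m(t)\le C\,T\big(L(t)/\Lambda\big)+C\e^{-\kappa t^\theta}.
\end{equation}

\subsection{A Volterra equation for the supersaturation}
\label{app:Volterra}

Let $(v_n)_{n\ge2}$ be either $c^\new$ or, under the assumptions of Theorem~\ref{thm:universal}, the solution $c$ itself. In both cases, Proposition~\ref{prop:decay}(b), Theorem~\ref{thm:known} and~\eqref{eq:m-linear} give
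\begin{equation}
\label{eq:v}
\sup_{t\ge0}\sum_{n\ge2}\e^{\kappa n^\mu}v_n(t)<+\infty,\qquad \lim_{t\to+\infty}v_n(t)=Q_n\quad(n\ge2).
\end{equation}
It is convenient to set $v_1=c_1+1$, so that the source of dimers is $a_1+ua_1v_1$. Differentiating $\sum_{n\ge2}v_n(s)p_{t-s}(n,k)$ with respect to $s$ gives Duhamel's formula
\begin{equation}
\label{eq:Duhamel}
v_k(t)=\sum_{n\ge2}v_n(0)p_t(n,k)+c_k^\lin(t)+\int_0^tu(s)\,\bk_k(t,s)\,ds,\qquad k\ge2,
\end{equation}
where $c_k^\lin(t)=a_1\int_0^tp_s(2,k)\,ds$ and
\[
\bk_k(t,s)=\sum_{n\ge1}a_nv_n(s)\big[p_{t-s}(n+1,k)-p_{t-s}(n,k)\big].
\]
Let $\bk^\infty(t-s)$ be the same sequence with $v_1$ replaced by $2$ and $v_n$ by $Q_n$ for $n\ge2$. By Proposition~\ref{prop:decay}(b), for every $\lambda>0$ one has $h_n(t)\le C\exp(\lambda n^\mu-\kappa t^\theta)$. In view of~\eqref{eq:v}, there exist $\kappa_0>0$ and a bounded function $\epsilon$ tending to $0$ at infinity such that, with $g(t)=\exp(-\kappa_0t^\theta)$,
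\begin{equation}
\label{eq:kernel}
\Delta(t)+\|\bk^\infty(t)\|\le Cg(t)^2,\qquad \|\bk(t,s)-\bk^\infty(t-s)\|\le\epsilon(s)\,g(t-s)^2 .
\end{equation}
We set $K(t,s)=\sum_{k\ge2}k\,\bk_k(t,s)$ and $K^\infty(t)=\sum_{k\ge2}k\,\bk^\infty_k(t)$.

Let $j_1=0$ and $j_n=n$ for $n\ge2$. A summation by parts and reversibility give
\begin{equation}
\label{eq:kinfty}
\bk^\infty_k(t)=\sum_{n\ge1}w_n\nabla j_n\big[p_t(n+1,k)-p_t(n,k)\big]=-Q_kh_k'(t),\qquad \int_0^\infty\bk_k^\infty(t)\,dt=kQ_k .
\end{equation}
Thus $K^\infty=-\frac{d}{dt}\langle j,P_tj\rangle$, with the scalar product of $\ell^2(Q)$. Since $P_t$ is a self-adjoint contraction semigroup on this space, $K^\infty$ is completely monotone. Its integral is $\chi-1$. The resolvent $r$ of a completely monotone kernel, defined by $r+K^\infty*r=K^\infty$, is non-negative~\cite[Chapter~5, Theorem~3.1]{GLS90}. Consequently
\begin{equation}
\label{eq:resolvent}
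0\le r\le K^\infty,\qquad \int_0^\infty r=1-\frac1\chi,\qquad z+K^\infty*z=f\iff z=f-r*f .
\end{equation}

\begin{lemm}
\label{lemm:Volterra}
For every $\varepsilon\in(0,1)$ there exist $C,\kappa>0$ such that, for all $t\ge0$,
\begin{equation}
\label{eq:dist-m}
\|c(t)-Q\|\le Cm\big((1-\varepsilon)t\big)+C\e^{-\kappa t^\theta}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:int-u}
\int_0^t|u|\le C+4U(t),\qquad \int_0^tu\le C-\frac{U(t)}{2\chi}.
\end{equation}
\end{lemm}

\begin{proof}
Take $v=c^\new$ in~\eqref{eq:Duhamel}. Conservation of mass reads
\[
u+K^\infty*u=f,\qquad f=\Delta-m-\mathcal N,\qquad \mathcal N(t)=\int_0^t\big[K(t,s)-K^\infty(t-s)\big]u(s)\,ds ,
\]
and $|\mathcal N|\le g^2*(\epsilon|u|)$. We write $\epsilon_A=\sup_{s\ge A}\epsilon(s)$.

Let $m^*(t)=g(t)+\sup_{s\le t}g(t-s)m(s)$. Since $t^\theta$ is subadditive, $g(t-s)m^*(s)\le m^*(t)$, and therefore $g^2*m^*\le Cm^*$. The quantity $Z(t)=\sup_{s\le t}|u(s)|/m^*(s)$ is finite, and $|f|\le(C_A+C\epsilon_AZ(t))m^*$ on $[0,t]$. By~\eqref{eq:kernel} and~\eqref{eq:resolvent}, $Z(t)\le C_A+C\epsilon_AZ(t)$. Choosing $A$ large gives $|u|\le Cm^*$. Then~\eqref{eq:Duhamel} yields
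\[
\|c-Q\|\le|u|+m+\Delta+Cg^2*|u|\le Cm^*,
\]
and~\eqref{eq:dist-m} follows from~\eqref{eq:monotone}.

Next, $\int_0^t|\mathcal N|\le C_A+C\epsilon_A\int_0^t|u|$ and $\int_0^t|u|\le2\int_0^t|f|$. For large $A$ this gives the first bound in~\eqref{eq:int-u}. Finally,
\[
\int_0^tu=\int_0^tf(s)\Big(1-\int_0^{t-s}r\Big)ds\le C-\frac{U(t)}{\chi}+\int_0^t|\mathcal N| ,
\]
which gives the second bound after increasing $A$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{coro}}
\label{app:general}

Define the increasing function $R$ by $R(t)^{1-\alpha}=L(t)^{1-\alpha}+U(t)$. By~\eqref{eq:monotone}, $R(2t)\le CR(t)$. We show that $R(t)$ is, up to constants, the initial size of the clusters which evaporate around time $t$. Throughout, $t$ is large, and $L,R,\ell$ stand for $L(t),R(t),\ell(t)$.

\paragraph{Step 1: Smaller clusters evaporate.}
We prove that, for some $\delta_0>0$,
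\begin{equation}
\label{eq:upper}
m(2t)\le C\,T(\delta_0R)+C\e^{-\kappa t^\theta}.
\end{equation}
By Proposition~\ref{prop:decay}(a) and (c), it is enough to show that $\E^{0,n}X_{2t}\le Cn\e^{-\kappa t^\theta}$ when $L/2<n\le\delta_0R$. If such an $n$ exists and $\delta_0$ is small, then $U(t)\ge R^{1-\alpha}/2$, and~\eqref{eq:int-u} gives
\[
G_n+\int_0^tu\le C(\delta_0R)^{1-\alpha}+C-\frac{R^{1-\alpha}}{4\chi}\le-L^{1-\alpha}.
\]
Let $\ft$ be the first time at which $X\le L/2$, and let $\xi=\delta L^{\alpha-\gamma}$ with $\delta\le1$. For $k>L/2$ we have $\beta_{k-1}>0$, and the jumps of $\xi G_k$ are $O(L^{-\gamma})$. By~\eqref{eq:LG}, $\cL_s\e^{\xi G_k}\le(\xi u(s)+C\xi^2L^{-\alpha})\e^{\xi G_k}$. The process $\exp(\xi G_{X_s}-\xi\int_0^su-C\xi^2L^{-\alpha}s)$, stopped at $\ft$, is therefore a supermartingale. Since $G\ge0$,
\[
\Prob^{0,n}(\ft>t)\le\exp\big(-\xi L^{1-\alpha}+C\xi^2L^{-\alpha}t\big)\le\exp\big((-\delta+C\delta^2)L^{1-\gamma}\big)\le\e^{-\kappa t^\theta}
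\]
for small $\delta$. On $\{\ft>t\}$ we use the Cauchy--Schwarz inequality and Proposition~\ref{prop:decay}(a). On $\{\ft\le t\}$ we use the Markov property at $\ft$ and Proposition~\ref{prop:decay}(c). This proves~\eqref{eq:upper}.

\paragraph{Step 2: Larger clusters survive.}
Let $n\ge L$ and $\delta\in(0,1/2]$. Start $X$ from $n$ at time $0$, and stop it when it leaves $(\delta n,2n)$. Up to that time,
\begin{equation}
\label{eq:martingale}
G_{X_s}=G_n+\int_0^s\big(u(s')-\beta_{X_{s'}-1}\big)\,ds'+\mathcal M_s ,
\end{equation}
where $\mathcal M$ is a martingale. By Doob's inequality, $\E\sup_{s\le t}\mathcal M_s^2\le Ctn^{-\alpha}\le Cn^{2(1-\alpha)}n^{\gamma-1}$. With probability at least $1/2$ we thus have $\sup_{s\le t}|\mathcal M_s|\le n^{1-\alpha}n^{(\gamma-1)/4}$.

Take $\delta=1/2$. By~\eqref{eq:int-u}, the integral in~\eqref{eq:martingale} is bounded in absolute value by $C+4U(t)+CtL^{-\gamma}\le CR^{1-\alpha}$. If $n>\Lambda_0R$ with $\Lambda_0$ large, then on the event above the process does not leave $(\delta n,2n)$ before time $t$. Consequently
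\begin{equation}
\label{eq:lower}
m(t)\ge\sum_{k\ge\delta L}kc_k^\old(t)\ge\frac\delta2\,T(\Lambda_0R),\qquad \|c(t)-Q\|\ge\frac\delta2\,T(\Lambda_0R)-C\e^{-\kappa t^\theta},
\end{equation}
where we used $\sum_{k\ge\delta L}kQ_k\le C\e^{-\kappa t^\theta}$.

\paragraph{Step 3: $R\asymp\ell$.}
The function $V(x)=qx^{-\gamma}+T(x)$ is decreasing. Hence~\eqref{eq:ell} implies
\[
tV(\ell)\le C\ell^{1-\alpha},\qquad \ell^{1-\alpha}\le CtV(\ell/2),\qquad L\le\ell .
\]
Integrating the lower bound on $m$ over $[t/2,t]$, and using $L^{1-\alpha}=\nu qtL^{-\gamma}$, we get $R^{1-\alpha}\ge\kappa tV(\Lambda_0R)$. Either $\ell\le2\Lambda_0R$, or $V(\Lambda_0R)\ge V(\ell/2)$. In both cases $\ell\le CR$.

Conversely, suppose that $\delta_0R>\ell$, and choose $t_1<t$ with $\delta_0R(t_1)=\ell$. The time $t_1$ is large when $t$ is. For $s\ge2t_1$, estimate~\eqref{eq:upper} gives $m(s)\le CT(\ell)+C\e^{-\kappa s^\theta}$. With~\eqref{eq:monotone},
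\[
U(t)\le CU(t_1)+CtT(\ell)+C\le C\ell^{1-\alpha},
\]
so that $R\le C\ell$. Estimate~\eqref{eq:general} now follows from~\eqref{eq:lower}, from~\eqref{eq:dist-m} with $\varepsilon=1/2$, and from~\eqref{eq:upper} at time $t/4$.

\paragraph{Step 4: The case $T(x)=o(x^{-\gamma})$.}
Here $\ell\sim L$ by~\eqref{eq:ell}, and the upper bound holds for every $\Lambda>1$ by~\eqref{eq:m-linear} and~\eqref{eq:dist-m}. Moreover $m(t)=o(t^{-\gamma/\nu})$, so that $\int_0^t|u|=o(L^{1-\alpha})$ by~\eqref{eq:int-u}. Fix $\Lambda>1$, let $n>\Lambda L$ and take $2\delta=(1-\Lambda^{-\nu})^{1/\nu}$ in Step~2. On the event considered there, $x_s=X_s/n$ satisfies
\[
\frac{x_s^{1-\alpha}-1}{1-\alpha}=-qn^{-\nu}\int_0^sx_{s'}^{-\gamma}\,ds'+o(1)
\]
as $t\to+\infty$, uniformly in $n$ and in $s\le t$ up to the exit time. Since $\nu qtn^{-\nu}\le\Lambda^{-\nu}$, Gronwall's lemma gives $x_s=(1-\nu qsn^{-\nu})^{1/\nu}+o(1)$. The main term lies in $[2\delta,1]$, so no exit occurs before time $t$. Hence~\eqref{eq:lower} holds with $\Lambda L$ in place of $\Lambda_0R$. This completes the proof of Theorem~\ref{thm:general}.\qed

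\begin{proof}[Proof of Corollary~\ref{coro}]
Items (ii) and (iii) follow directly from Theorem~\ref{thm:general}. So does the two-sided bound in (i), because $T(x)\asymp x^{-p}$ implies $\ell^{1-\alpha+\min(p,\gamma)}\asymp t$. Suppose only that $T(x)=O(x^{-p})$. For $p\ge\gamma$ we use $\ell\ge L$. For $p<\gamma$, estimates~\eqref{eq:monotone} and~\eqref{eq:upper} give
\[
m(2t)\le C\min\big(R^{1-\alpha}/t,\,R^{-p}\big)+C\e^{-\kappa t^\theta}\le Ct^{-p/(1-\alpha+p)},
\]
and we conclude by~\eqref{eq:dist-m}.
\end{proof}

\subsection{Estimates on the frozen process}
\label{app:frozen}

In the rest of the paper $\alpha<2\gamma$, so that $\mu=1-\gamma$, $\sigma>0$ and $\theta<1$. The next lemma makes the WKB computation of Section~\ref{sec:heuristic} rigorous. Asymptotics of this type are classical for Schr\"odinger operators with slowly decaying repulsive potentials~\cite{Yafaev82}. We give a direct discrete proof, which needs no regularity of the coefficients.

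\begin{lemm}
\label{lemm:WKB}
As $t\to+\infty$, $\log S_2(t)\sim-\kappa_*t^\theta$.
\end{lemm}

\begin{proof}
For a large real number $M$, let $\varphi$ solve $\cL\varphi_n=-E_M\varphi_n$ for $n\ge2$, with $\varphi_1=0$ and $\varphi_2=1$. Fix a small $\varepsilon>0$. We denote by $\varepsilon'$ positive quantities which tend to $0$ with $\varepsilon$.

\smallskip\noindent\textbf{Step 1: Barriers for the Riccati equation.}
As long as $\varphi$ is positive, $z_n=a_n\nabla\varphi_n/\varphi_n$ satisfies
\[
z_{n+1}=\Phi_n(z_n)-E_M,\qquad \Phi_n(z)=\frac{(1+\beta_n)z}{1+z/a_n},
\]
and $\Phi_n$ is increasing on $(-a_n,+\infty)$. Let $\pi$ be continuous and piecewise smooth, with $\pi$ and $y\pi'(y)$ bounded, and put $z_n^\pi=qn^{\alpha-\gamma}\pi(n/M)$. The increments of $z^\pi$ are $O(n^{\alpha-\gamma-1})=o(n^{-\sigma})$. Since $\Phi_n(z)-z=z(\beta_n-z/a_n)/(1+z/a_n)$, we obtain, with $y=n/M$,
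\begin{equation}
\label{eq:barrier}
\Phi_n(z_n^\pi)-E_M-z_{n+1}^\pi=q^2n^{-\sigma}\Big[\pi(y)\big(1-\pi(y)\big)-\frac{y^\sigma}{4}+o(1)\Big]
\end{equation}
as $n\to+\infty$, uniformly in $M$. We use the two functions
\[
\pi_-(y)=\frac{1+\sqrt{1-\varepsilon-y^\sigma}}{2}\quad(y^\sigma\le1-2\varepsilon),\qquad \pi_+(y)=\frac{1+\sqrt{\varepsilon+(1-y^\sigma)_+}}{2}\quad(y^\sigma\le1+\varepsilon).
\]
The second one is continued affinely down to the value $-1$, reached at $y^\sigma=1+2\varepsilon$, and is constant afterwards. Apart from the term $o(1)$, the bracket in~\eqref{eq:barrier} equals $\varepsilon/4$ for $\pi_-$ and is at most $-\varepsilon/4$ for $\pi_+$.

As $M\to+\infty$ with $n$ fixed, $\varphi_n\to\psi_n$ and $z_n\to w_1/(Q_n\psi_n)$. By~\eqref{eq:Q}, this limit is equivalent to $qn^{\alpha-\gamma}$. Since $\pi_-(0)<1<\pi_+(0)$, we can fix a large $N$ such that $z_N^{\pi_-}\le z_N\le z_N^{\pi_+}$ for all large $M$. By induction on $n\ge N$,
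\begin{itemize}
\item $z_n\ge z_n^{\pi_-}>0$ for $n\le(1-2\varepsilon)^{1/\sigma}M$;
\item $z_n\le z_n^{\pi_+}$ as long as $\varphi$ remains positive.
\end{itemize}
The increment of $\log(Q_n\varphi_n^2)$ is $2\log(1+z_n/a_n)-\log(1+\beta_n)$. It is increasing in $z_n$, and equals $qn^{-\gamma}(2\pi(y)-1+o(1))$ for $z_n=z_n^\pi$. We sum these increments below.

\smallskip\noindent\textbf{Step 2: Upper bound.}
Let $\ft_k$ be the hitting time of $k$, and let $X^*$ be the largest size reached before $\ft_1$. It is finite almost surely by Proposition~\ref{prop:decay}(b). Given a large integer $k$, choose $M$ such that $k=(1-2\varepsilon)^{1/\sigma}M$. By Step~1, $\varphi$ is positive on $\{2,\dots,k+1\}$ and
\[
w_k\varphi_k\varphi_{k+1}\ge\exp\big(q(B-\varepsilon')M^\mu\big).
\]
Let $\tilde\varphi$ solve the same recursion as $\varphi$, with $\tilde\varphi_k=1$ and $\tilde\varphi_{k+1}=0$. The Wronskian $w_n(\varphi_{n+1}\tilde\varphi_n-\varphi_n\tilde\varphi_{n+1})$ is constant, equal to $w_k\varphi_{k+1}$. Hence $\tilde\varphi>0$ on $\{1,\dots,k\}$, and $\tilde\varphi_1=w_k\varphi_{k+1}/w_1$. We apply optional stopping to $\e^{E_Mt}\varphi_{X_t}$ and $\e^{E_Mt}\tilde\varphi_{X_t}$, the process being absorbed at $1$:
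\[
\E^{0,2}\big[\e^{E_M\ft_k};\,\ft_k<\ft_1\big]\le\frac1{\varphi_k},\qquad \E^{0,k}\big[\e^{E_M\ft_1};\,\ft_1<\ft_{k+1}\big]\le\frac{w_1}{w_k\varphi_{k+1}} .
\]
By the Markov property and Chebyshev's inequality,
\[
\Prob^{0,2}(\ft_1>t,\,X^*=k)\le w_1\exp\big(-E_Mt-q(B-\varepsilon')M^\mu\big).
\]
Bounded values of $X^*$ contribute $O(\e^{-\kappa t})$ to $S_2(t)$. Summing over $k$ gives
\[
S_2(t)\le C\exp\Big(-\min_{M>0}\big\{E_Mt+q(B-2\varepsilon')M^\mu\big\}\Big)+C\e^{-\kappa t}.
\]

\smallskip\noindent\textbf{Step 3: Lower bound.}
Let $\varphi^+$ be equal to $\varphi$ before the first index $n\ge2$ at which $\varphi_n\le0$, and to $0$ from this index on. Then $\cL\varphi^+\ge-E_M\varphi^+$. The flux $w_n\nabla\varphi_n$ decreases as long as $\varphi$ is positive, and by Step~1 it becomes negative at the latest at $n_1=\lceil(1+2\varepsilon)^{1/\sigma}M\rceil$. Thus $\varphi^+$ is non-increasing beyond $n_1$. It has finite support because $\sum_n1/w_n=+\infty$, so that $P_t\varphi^+\ge\e^{-E_Mt}\varphi^+$. The upper barrier for $n\le n_1$, and~\eqref{eq:Q} for $n>n_1$, give
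\[
\langle\varphi^+,\varphi^+\rangle\le\exp\big(q(B+\varepsilon')M^\mu\big).
\]
By reversibility and the Cauchy--Schwarz inequality,
\[
Q_2^2\,\e^{-E_Mt}\le\langle P_{t/2}\mathbf 1_{\{2\}},\varphi^+\rangle^2\le Q_2\,p_t(2,2)\,\langle\varphi^+,\varphi^+\rangle .
\]
Hence $S_2(t)\ge Q_2\exp(-E_Mt-q(B+\varepsilon')M^\mu)$ for all large $M$. We choose the minimizer $M$ in~\eqref{eq:kappa}, let $t\to+\infty$, and then let $\varepsilon\to0$ in both bounds.
\end{proof}

\begin{lemm}
\label{lemm:frozen}
One has $\log\Delta(t)\sim-\kappa_*t^\theta$. For $n\ge2$ and $0\le s\le t$,
\begin{equation}
\label{eq:Harnack}
h_n(t)\le Ch_n(s),\qquad h_{n+1}(t)\le Ch_n(t),\qquad h_n(t)\le C\psi_nh_2(t),
\end{equation}
and for $t\ge1$,
\begin{equation}
\label{eq:hazard}
a_1h_2(t)=-\Delta'(t)\le Ct^{\theta-1}\Delta(t).
\end{equation}
\end{lemm}

\begin{proof}
Let $W\ge0$ satisfy $W_1=0$ and $\cL W\le0$. Then $w_n\nabla W_n$ is non-increasing, so that
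\begin{equation}
\label{eq:superharmonic}
W_{n+1}\le(1+b_n/a_n)W_n,\qquad W_n\le\psi_nW_2\qquad(n\ge2).
\end{equation}
For the frozen process, the proof of Proposition~\ref{prop:decay}(a) with $k=1$ provides a supersolution $\tilde\jmath_n\asymp n$ which does not depend on time. The function $W=P_t\tilde\jmath$ is comparable to $h(t)$ and is non-increasing in $t$, so that $\cL W=\partial_tW\le0$. This proves~\eqref{eq:Harnack}.

We can also apply~\eqref{eq:superharmonic} to $W=S(t)$. With~\eqref{eq:Q} and~\eqref{eq:Delta}, this gives for any $N\ge2$
\[
2Q_2S_2(t)\le\Delta(t)\le CN^3S_2(t)+\sum_{n>N}nQ_n .
\]
The choice $N=t^{1/\mu}$ and Lemma~\ref{lemm:WKB} give the asymptotics of $\log\Delta$.

The equality in~\eqref{eq:hazard} follows from $\Delta'=\sum_{n\ge2}Q_n\cL h_n=-w_1h_2$. In the same way $a_1S_2=-\frac{d}{dt}\langle1,P_t1\rangle$. Thus $S_2$ is completely monotone, hence log-convex. Since $S_2(0)=1$, we get $-S_2'(t)/S_2(t)\le-t^{-1}\log S_2(t)\le Ct^{\theta-1}$. By the theorem of Karlin and McGregor~\cite{KM59}, $p_t(2,k)p_t(n,l)\ge p_t(2,l)p_t(n,k)$ for $n\ge2$ and $k<l$. Moreover $S_k$ is non-decreasing in $k$, because the jumps have size one. Therefore
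\[
S_n(t+s)S_2(t)-S_2(t+s)S_n(t)=\sum_{k<l}\big[p_t(2,k)p_t(n,l)-p_t(2,l)p_t(n,k)\big]\big(S_l(s)-S_k(s)\big)\ge0 .
\]
Summing against $nQ_n$ and letting $s\to0$ gives $-\Delta'/\Delta\le-S_2'/S_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}
\label{app:universal}

The statement on $\Delta$ is contained in Lemma~\ref{lemm:frozen}. We now use~\eqref{eq:Duhamel} with $v=c$. Corollary~\ref{coro}(iii) gives $|u(t)|\le C\e^{-\kappa t^\theta}$. Since $\sum_n\psi_nc_n^0<+\infty$, Lemma~\ref{lemm:frozen} gives
\begin{equation}
\label{eq:m0}
m^0(t):=\sum_{n\ge2}c_n^0h_n(t)\le Ch_2(t)=o(\Delta(t)).
\end{equation}

\paragraph{Step 1: A sharper bound on the kernel.}
We show that
\begin{equation}
\label{eq:sharp-kernel}
\|\bk(t,s)\|\le C(1+s)^Ch_2(t-s),\qquad 0\le s\le t .
\end{equation}
Choose $q/\mu<\lambda_1<\lambda_2<(1+\varepsilon)q/\mu$. By~\eqref{eq:split} and Proposition~\ref{prop:decay}(d), $\sum_n\exp(\lambda_2n^\mu)c_n(s)\le C\e^{Cs}$. By~\eqref{eq:Q}, $a_n\psi_n\le C\exp(\lambda_1n^\mu)$. Hence $\sum_{n>N(s)}a_n\psi_nc_n(s)\le C$ for $N(s)=C(1+s)^{1/\mu}$. Splitting the sum which defines $\bk$ at $N(s)$ and using~\eqref{eq:Harnack}, we obtain
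\[
\|\bk(t,s)\|\le CN(s)^\alpha I(s)+Ch_2(t-s),\qquad I(s)=\sum_{n\ge2}c_n(s)h_n(t-s).
\]
We write~\eqref{eq:Duhamel} at time $s$ and sum it against $h(t-s)$:
\begin{align*}
I(s)&=m^0(t)+a_1\int_0^sh_2(t-s')\,ds'+\int_0^su(s')K(t,s')\,ds'\\
&\le C(1+s)h_2(t-s)+C\int_0^s|u(s')|N(s')^\alpha I(s')\,ds' .
\end{align*}
The function $|u|N^\alpha$ is integrable on $\mathbb{R}_+$. Gronwall's lemma and the first bound in~\eqref{eq:Harnack} give $I(s)\le C(1+s)h_2(t-s)$, and~\eqref{eq:sharp-kernel} follows.

\paragraph{Step 2: Conjugation by $\Delta$.}
We claim that
\begin{equation}
\label{eq:conjugate}
\lim_{t\to+\infty}\int_0^t\Big\|\frac{\Delta(s)}{\Delta(t)}\,\bk(t,s)-\bk^\infty(t-s)\Big\|\,ds=0 .
\end{equation}
By~\eqref{eq:hazard}, we can fix $\delta\in(0,1/2)$ so small that, for $t\ge2$ and $0\le s\le\delta t$,
\begin{equation}
\label{eq:ratio}
1\le\frac{\Delta(t-s)}{\Delta(t)}\le\exp(Ct^{\theta-1}s)\le\exp(C\delta^{1-\theta}s^\theta)\le\frac1{g(s)} .
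\end{equation}
The part of the integral in~\eqref{eq:conjugate} over $[(1-\delta)t,t]$ tends to zero by~\eqref{eq:kernel}, \eqref{eq:ratio} and dominated convergence in the variable $t-s$. The integral of $\|\bk^\infty(t-s)\|$ over $[0,(1-\delta)t]$ also tends to zero. For $s\le\delta t$, estimates~\eqref{eq:sharp-kernel}, \eqref{eq:hazard}, \eqref{eq:ratio} and $\Delta\le Cg^2$ give
\[
\frac{\Delta(s)}{\Delta(t)}\|\bk(t,s)\|\le Ct^{\theta-1}(1+s)^Cg(s),
\]
whose integral is $O(t^{\theta-1})$. For $\delta t\le s\le(1-\delta)t$, the same quantity is at most
\[
Ct^C\,\frac{\Delta(s)\Delta(t-s)}{\Delta(t)}\le\exp\Big(-\kappa_*t^\theta\big[\delta^\theta+(1-\delta)^\theta-1+o(1)\big]\Big).
\]
Since $\theta<1$, we have $\delta^\theta+(1-\delta)^\theta>1$, and~\eqref{eq:conjugate} is proved.

\paragraph{Step 3: Conclusion.}
Conservation of mass in~\eqref{eq:Duhamel} reads $u(t)+\int_0^tK(t,s)u(s)\,ds=\Delta(t)-m^0(t)$. Let $z=u/\Delta$ and $Z(t)=1+\sup_{s\le t}|z(s)|$. By~\eqref{eq:m0} and~\eqref{eq:conjugate},
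\[
z(t)+(K^\infty*z)(t)=1+o(Z(t)).
\]
Since $Z$ is non-decreasing, \eqref{eq:resolvent} gives $z(t)=1/\chi+o(Z(t))$. Therefore $Z$ is bounded and $z(t)\to1/\chi$, which is the statement on $c_1$.

By~\eqref{eq:conjugate} and~\eqref{eq:kinfty}, the sequence $\Delta(t)^{-1}\int_0^tu(s)\bk(t,s)\,ds$ then converges to $(kQ_k/\chi)_{k\ge2}$ for the norm $\|\cdot\|$. Together with~\eqref{eq:Duhamel} and~\eqref{eq:m0}, this proves~\eqref{eq:profile}. In particular,
\[
\frac{\|c(t)-Q\|}{\Delta(t)}=\sum_{n\ge1}\Big|\frac{n^2Q_n}{\chi}-\frac{nQ_nS_n(t)}{\Delta(t)}\Big|+o(1).
\]
Both sequences on the right-hand side are non-negative and have sum one. The first does not depend on $t$. The second tends to zero for each fixed $n$, because $S_n\le h_n\le C\psi_nh_2=o(\Delta)$. The sum therefore converges to $2$.\qed

\end{document}
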